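\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{\bf The maximal size of dark soliton bound states\\ in the AKNS$_r$ hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many dark solitons can travel together in the Hermitian
reductions of the AKNS$_r$ hierarchy, that is, in the $r$-component non-linear
Schr\"odinger equation and its higher flows, on arbitrary plane wave backgrounds.
Over all equations of order $n$ with $p\geq1$ defocusing and $q=r-p$ focusing
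components, the maximum is $r(n-1)$ for odd $n$ and $r(n-2)+\min(2p,2q+1)$ for
even $n$. The upper bound uses no soliton ansatz. It holds for every solution that
stays exponentially localized in a moving frame, the solitons being counted by the
real eigenvalues of the Lax operator. It is attained by regular solutions obtained
by dressing. The known statement that two dark-dark solitons can be bound, but not
three, is the case $n=r=2$. We also prove that a purely defocusing equation has a
bound state of two or more dark solitons if and only if its dispersion polynomial
is neither convex nor concave.
\end{abstract}

\section{Introduction}

A dark soliton of the scalar non-linear Schr\"odinger equation (NLS) on a given
background is determined, up to symmetries, by its velocity, so two of them always
separate. In the integrable $r$-component extension ($r$-CNLS) \cite{manakov},
which is a reduction of the AKNS$_r$ system, different dark solitons may share a
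velocity and form a bound state. Ohta, Wang and Yang \cite{owy} found such a pair
in the $2$-CNLS model with one focusing and one defocusing component. They showed
that their determinant solutions contain no bound triple, and no bound pair in the
defocusing case. Assun\c c\~ao, Blas and da Silva \cite{abs} derived the solitons
of AKNS$_2$ by dressing transformations (DT) and reached the same limit of two.
They outlined the DT for $r\geq3$ and pointed to the higher-order equations as a
further direction.

Multi-dark solitons of the $r$-CNLS model are available for every $r$
\cite{dmkm,kalla,tsuchida,lzg}. Ling, Zhao and Guo \cite{lzg} observed that they
never have equal velocities in the defocusing case, and gave a bound pair for a
mixed system with $r=3$. Higher dispersion is another source of equal velocities
\cite{lou}. At third order, bound pairs (double-valley solitons) are known for the
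scalar Hirota and complex mKdV equations \cite{zqlz,hhkr} and for the defocusing
coupled Hirota equation \cite{jl}; bound states of the coupled complex mKdV
equations are studied in \cite{yzm}. The multi-valley solitons of \cite{qin} are
of another kind, since they are supported by bright components. As far as we know,
the largest possible bound state has not been determined for general order, number
of components and signs.

Here we show that, for order $n\geq2$ with $p\geq 1$ defocusing and $q=r-p$
focusing components, it contains exactly
\begin{equation}\label{main}
N_n(p,q)=\begin{cases} r(n-1), & n \text{ odd},\\[2pt]
r(n-2)+\min(2p,\,2q+1), & n\text{ even}\end{cases}
\end{equation}
dark solitons. We set $N_n(0,q)=0$. The maximum is taken over the equations of
order $n$ in the hierarchy and over their backgrounds; for $n=2,3$ every equation
attains it. The non-existence results in \cite{owy,abs,lzg} concern explicit
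soliton families, whereas our bound covers all localized solutions, including
time-dependent ones. In the defocusing case we also decide, equation by equation,
whether binding occurs at all.

The solitons of a bound state correspond to non-real points at which a rational
function and a polynomial are both real. B\'ezout's theorem allows $r(n-1)$ such
points. For even $n$, a winding argument shows that some of the B\'ezout solutions
are forced to be pairs of real points, and these carry no soliton. The remaining
number is reached by placing the wave numbers of the background on widely
separated scales, in the spirit of Viro's patchworking of real curves (see
\cite{shustin}).

Section \ref{model} introduces the hierarchy and defines bound states. Section
\ref{dress} gives the DT for all flows. Formula (\ref{main}) is proved in section
\ref{bound}, and the defocusing criterion in section \ref{convex}. Section
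\ref{disc} discusses the scope of the results. Two technical lemmas are proved in
the appendices.

\section{The model}\label{model}

We use the constrained KP form of the AKNS$_r$ hierarchy \cite{ss,agz}. Let
$D=-i\partial_x$, and let $\sigma_j=+1$ for $p$ indices (defocusing) and
$\sigma_j=-1$ for $q$ indices (focusing). For a real polynomial $f$ of degree
$n\geq2$, the dispersion polynomial, the equation of motion is
\begin{equation}\label{eq}
i\partial_t\psi_j=B\psi_j,\qquad B=f(L)_+,\qquad
L=D+\sum_{j=1}^r\sigma_j\psi_jD^{-1}\bar\psi_j .
\end{equation}
Here $(\cdot)_+$ is the differential part of a pseudo-differential operator. Both
$L$ and $B$ are formally self-adjoint. With $U=\sum_k\sigma_k|\psi_k|^2$, the
choices $f=\lambda^2$ and $f=\lambda^3$ give
\begin{align}
i\partial_t\psi_j&=-\partial_x^2\psi_j+2U\psi_j, \label{cnls}\\
\partial_t\psi_j&=\partial_x^3\psi_j-3U\partial_x\psi_j
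-3\Big(\sum_k\sigma_k\bar\psi_k\partial_x\psi_k\Big)\psi_j. \label{cmkdv}
\end{align}
These are the $r$-CNLS and coupled complex mKdV equations. A general cubic $f$
gives the coupled Hirota equation.

The associated linear problem is
\begin{align}
D\phi+\sum_j\sigma_j\psi_j\chi_j&=\lambda\phi, & D\chi_j&=\bar\psi_j\phi,\label{lx}\\
i\partial_t\phi&=B\phi, & i\partial_t\chi_j&=(D^{-1}\bar\psi_jB)_+\phi.\label{lt}
\end{align}
Eliminating $x$-derivatives by (\ref{lx}) turns (\ref{lt}) into an
$(r+1)\times(r+1)$ system in $t$, whose coefficients are polynomials in $\lambda$,
$\psi$, $\bar\psi$ and their $x$-derivatives. The two systems are compatible when
(\ref{eq}) holds. Indeed, differentiating (\ref{lx}) in $t$ then leaves only the
term $[B,L]_+\phi$, and $[B,L]=-[f(L)_-,L]$ has negative order.

\subsection{Plane wave boundary conditions and bound states}

For $a_j\in\R$ and $c_j\in\C$ put
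\begin{equation}\label{bg}
w_j=\sigma_j|c_j|^2,\qquad \Lambda(z)=z+\sum_{j=1}^r\frac{w_j}{z-a_j},\qquad
E(z)=e^{i(zx-P(z)t)},
\end{equation}
where $P$ is the polynomial part of $f(\Lambda(z))$ at $z=\infty$. It is real and
of degree $n$. The plane wave $\psi_j=c_jE(a_j)$ has $L=\Lambda(D)$ and $B=P(D)$,
so it solves (\ref{eq}). Wave numbers may coincide and amplitudes may vanish.

A smooth solution $\psi$ on $\R^2$ is called a \emph{bound state of velocity $v$}
on this background if there are constants $c_j^\pm$ with $|c_j^\pm|=|c_j|$,
$\epsilon>0$ and $C_k$ such that
\begin{equation}\label{loc}
\big|\partial_x^k\big(\psi_j-c_j^\pm E(a_j)\big)\big|\leq C_ke^{-\epsilon|x-vt|}
\qquad\text{for }\pm(x-vt)\geq0,\quad t\in\R,\quad k\geq0.
\end{equation}
It need not be a travelling wave, and nothing is assumed about its reflection
coefficients. As in inverse scattering theory \cite{pab,lzg}, dark solitons are
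identified with real eigenvalues. The \emph{number of dark solitons} is
\begin{equation}\label{count}
N(\psi)=\sum_{\lambda\in\R}\dim\mathcal E_\lambda,
\end{equation}
where $\mathcal E_\lambda$ is the space of solutions $(\phi,\chi)$ of (\ref{lx})
in $L^2(\R;\C^{r+1})$. The coefficients of (\ref{lt}) are bounded, so $N(\psi)$
does not depend on $t$.

\section{Dressing transformations and $N$-dark solitons}\label{dress}

For $n=2,3$ the solutions of this section are known \cite{dmkm,owy,lzg,slf}. We
derive them for all $f$ by the Baker--Akhiezer method of \cite{dmkm}, because we
also need their eigenfunctions.

Let $z_1,\dots,z_N$ be distinct points of the upper half-plane $\C_+$ with
$\Lambda(z_k)\in\R$, and let $\gamma_k>0$. Define the row $e$, the column $h(z)$
and the matrix $G$ by
\[
e_k=\gamma_kE(z_k),\qquad h_k(z)=\frac{i\bar e_kE(z)}{z-\bar z_k},\qquad
G_{kl}=\delta_{kl}+\frac{i\bar e_ke_l}{z_l-\bar z_k}.
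\]
The matrix $G=I+\int_x^\infty e^\dagger e$ is positive definite. Put
\begin{equation}\label{ba}
\Psi(z)=E(z)-eG^{-1}h(z),\qquad
\Theta_j(z)=\frac{\overline{E(a_j)}E(z)}{z-a_j}+i\,h(a_j)^\dagger G^{-1}h(z).
\end{equation}
The dressed fields are $\psi_j=c_j\Psi(a_j)$. In terms of tau functions,
\begin{equation}\label{tau}
\psi_j=c_jE(a_j)\frac{\tau_j}{\tau_0},\qquad \tau_0=\det G,\qquad
\tau_j=\det\Big(\delta_{kl}+\frac{i\bar e_ke_l}{z_l-\bar z_k}\,
\frac{a_j-z_l}{a_j-\bar z_k}\Big).
\end{equation}
Since $|e_k|=\gamma_k\exp[-\im z_k\,(x-v(z_k)t)]$, the $k$-th soliton moves with
velocity $v(z_k)$, where
\begin{equation}\label{vel}
v(z)=\frac{\im P(z)}{\im z}.
\end{equation}

\begin{proposition}\label{exist}
The fields (\ref{tau}) are smooth solutions of (\ref{eq}). If $v(z_k)=v$ for all
$k$, they form a bound state of velocity $v$ with $N(\psi)\geq N$.
\end{proposition}

\begin{proof}
From $\partial_xG=-e^\dagger e$ and $\partial_xh=-e^\dagger E$ we get
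$D\Theta_j=\overline{\Psi(a_j)}\,\Psi$. Let $\mathbf 1_k$ be the $k$-th unit
column. Then $\res_{\bar z_k}h=i\gamma_k\mathbf 1_k$ and
$\gamma_kh(z_k)=(G-I)\mathbf 1_k$. Hence
\begin{equation}\label{eig}
\gamma_k\Psi(z_k)=(eG^{-1})_k,\qquad
\gamma_k\Theta_j(z_k)=-i\big(h(a_j)^\dagger G^{-1}\big)_k,
\end{equation}
and both $Z=\Psi$ and $Z=\Theta_j$ satisfy
\begin{equation}\label{glue}
\res_{z=\bar z_k}Z(z)=-i\gamma_k^2Z(z_k),\qquad k=1,\dots,N.
\end{equation}
These conditions are preserved by differential operators in $x,t$. They are also
preserved by multiplication by $\Lambda$, because
$\Lambda(z_k)=\Lambda(\bar z_k)$.

Suppose that $Z$ satisfies (\ref{glue}), and that $Z/E$ is rational, vanishes at
infinity, and has at most simple poles, all among the $\bar z_k$. Then $Z=uh$ for
some row $u$, and (\ref{glue}) reads $uG=0$. So $Z=0$. This applies to
$Z=\Lambda\Psi-D\Psi-\sum_jw_j\Psi(a_j)\Theta_j$, whose poles at the $a_j$ cancel.
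Therefore $(\phi,\chi_j)=(\Psi,\bar c_j\Theta_j)$ solves (\ref{lx}) with
$\lambda=\Lambda(z)$.

Expanding at $z=\infty$, write $\Psi=WE$ with the dressing operator
$W=1+O(D^{-1})$. We have just shown that $L=W\Lambda(D)W^{-1}$, so
$B=(WP(D)W^{-1})_+$. It follows that $i\partial_t\Psi-B\Psi=O(z^{-1})E$, and this
function vanishes by the same uniqueness property. Setting $z=a_j$ gives
(\ref{eq}).

Now let all velocities equal $v$. Put $\Delta=\diag(e_k)$ and
$K_{kl}=i/(z_l-\bar z_k)$; the matrix $K$ is positive definite. Then
\[
\frac{\Psi(z)}{E(z)}=1-i\sum_{k,l}\frac{Y_{kl}}{z-\bar z_l},\qquad
Y=\Delta G^{-1}\Delta^\dagger=\big(K+\diag|e_k|^{-2}\big)^{-1}.
\]
The matrix $Y$ depends only on $x-vt$. It tends exponentially, with all
derivatives, to $0$ at $+\infty$ and to $K^{-1}$ at $-\infty$. In the second limit
$\Psi/E$ vanishes at each $z_k$, so it equals $\prod_k(z-z_k)/(z-\bar z_k)$, which
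has modulus one at $z=a_j$. This proves (\ref{loc}).

Finally, $\Delta G^{-1}=Y(\Delta^\dagger)^{-1}$ decays exponentially at both ends,
so the functions (\ref{eig}) belong to $L^2$. The $N$ functions $(eG^{-1})_k$ are
orthonormal, since $G^{-1}e^\dagger eG^{-1}=\partial_xG^{-1}$ has integral $I$.
Thus $N(\psi)\geq N$.
\end{proof}

The coefficient of $D^{-1}$ in $LW=W\Lambda(D)$ gives
$U=\sum_jw_j-\partial_x^2\log\tau_0$. Each soliton is thus a dip in $U$, at a
position set freely by $\gamma_k$.

\section{Dark soliton bound states}\label{bound}

\begin{theorem}\label{thm1}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] Every bound state of an equation (\ref{eq}) of order $n$, on any plane
wave background, satisfies $N(\psi)\leq N_n(p,q)$.
\item[(b)] For all $p\geq1$ and $q\geq0$ there are a polynomial $f$ of degree $n$
and a background carrying a bound state (\ref{tau}) with $N(\psi)=N_n(p,q)$. For
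$n=2,3$ any $f$ can be used. For $n=4$ one can use any $f$ such that $f''$ changes
sign.
\end{enumerate}
\end{theorem}

Fix the background and the velocity, and define
\begin{equation}\label{S}
Q(z)=P(z)-vz,\qquad
\mathcal S=\{z\in\C_+:\ \Lambda(z)\in\R,\ Q(z)\in\R\}.
\end{equation}
For $z\in\mathcal S$, let $m(z)$ be the smaller of the orders of vanishing at $z$
of $\Lambda-\Lambda(z)$ and $Q-Q(z)$. By Proposition \ref{exist}, any $N$ points
of $\mathcal S$ produce a bound state with at least $N$ solitons. We first show
that $\mathcal S$ controls every bound state, and then count its points.

\subsection{Eigenvalues of an arbitrary bound state}

\begin{proposition}\label{spec}
Every bound state satisfies $N(\psi)\leq\sum_{z\in\mathcal S}m(z)$.
\end{proposition}

The idea is that the leading coefficient of an eigenfunction at $x=+\infty$ obeys
a linear equation in $t$ with constant coefficients, while (\ref{loc}) keeps it
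bounded.

\begin{proof}
Passing to the moving frame replaces $f$ by $f-v\lambda$, so we may take $v=0$ and
$P=Q$. Fix $\lambda\in\R$, write $c_j=c_j^+$, and let
$\Phi=(\phi,E(a_1)\chi_1,\dots,E(a_r)\chi_r)^T$. For $x\geq0$ the linear problem
becomes
\begin{equation}\label{sys}
D\Phi=(M+R)\Phi,\qquad i\partial_t\Phi=(M'+R')\Phi,\qquad
M=\begin{pmatrix}\lambda&(-\sigma_jc_j)\\ (\bar c_j)&\diag(a_j)\end{pmatrix}.
\end{equation}
The constant matrices $M,M'$ are those of the plane wave, so they commute, and
$|R|+|R'|\leq Ce^{-\epsilon x}$ uniformly in $t$.

We have $\det(z-M)=(\Lambda(z)-\lambda)\prod_j(z-a_j)$. An eigenvector with
non-real eigenvalue $z$ is a multiple of $(1,\bar c_j/(z-a_j))^T$. Hence $z$ has a
single Jordan block, whose size is the order of vanishing of $\Lambda-\lambda$ at
$z$.

Let $X_y$ be the sum of the generalized eigenspaces of $M$ with $\im z=y$. For
$y>0$ we claim that $M'=Q(M)$ on $X_y$. The matrix $M'-Q(M)$ commutes with $M$,
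and its first row is zero because $B=Q(D)$ on the plane wave. It therefore maps
$X_y$ onto an $M$-invariant subspace of $X_y$ whose vectors have zero first
component. Such a subspace contains no eigenvector, so it is zero.

By Lemma \ref{lev} of appendix \ref{appA}, every non-zero element of
$\mathcal E_\lambda$ satisfies, for some $y>0$ and $0\neq\xi\in X_y$,
\begin{equation}\label{asy}
\Phi(x)=e^{iMx}\xi+O(e^{-(y+\delta)x}),\qquad
|\xi|+\sup_{x\geq0}e^{(y-\delta)x}|\Phi(x)|\leq C|\Phi(0)|.
\end{equation}
Here $0<3\delta<y$, and $\delta$ and $C$ are independent of $t$. Let $\Phi$ evolve
by (\ref{lt}). For fixed $t$ the propagator at the point $x$ is
$e^{-iM't}+O(e^{-\epsilon x})$. So $y$ is conserved and
\begin{equation}\label{xit}
\xi(t)=e^{-iQ(M)t}\xi(0).
\end{equation}

Next we show that $\xi(t)$ is bounded. By (\ref{lx}), all $x$-derivatives of
$\phi$ lie in $L^2$. Since $B$ is symmetric, $\|\phi\|_{L^2}$ is independent of
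$t$. For any $\ell>0$, (\ref{lx}) and (\ref{asy}) give
\[
|\chi_j(0,t)|\leq C\int_0^\infty|\phi|\,dx
\leq C\sqrt\ell\,\|\phi\|_{L^2}+Ce^{-\delta\ell}|\Phi(0,t)|.
\]
For real $\lambda$ the quantity $|\phi|^2-\sum_j\sigma_j|\chi_j|^2$ is independent
of $x$, hence zero. Thus $|\Phi|\leq\sqrt2\,|\chi|$. Taking $\ell$ large, we
conclude that $|\Phi(0,t)|$, and with it $|\xi(t)|$, is bounded for $t\in\R$.

By (\ref{xit}), the component of $\xi(0)$ belonging to an eigenvalue $z$ must then
vanish unless $Q(z)$ is real, that is, unless $z\in\mathcal S$. In that case it
lies in the kernel of $Q(M)-Q(z)$ on the Jordan block of $z$, which has dimension
$m(z)$.

Filter $\mathcal E_\lambda$ by the decay rate $y$. The map $\Phi\mapsto\xi$ is
linear and injective on each quotient of this filtration. Hence
$\dim\mathcal E_\lambda$ is at most the sum of $m(z)$ over those $z\in\mathcal S$
with $\Lambda(z)=\lambda$. Summing over $\lambda$ completes the proof.
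\end{proof}

\subsection{The upper bound}\label{upper}

We prove that $\sum_{z\in\mathcal S}m(z)\leq N_n(p,q)$, which gives Theorem
\ref{thm1}(a). Merging equal poles of $\Lambda$ and discarding zero residues
cannot increase the number of residues of either sign, and $N_n$ is non-decreasing
in both arguments. So we may assume that the $a_j$ are distinct and all
$w_j\neq0$. Since
\begin{equation}\label{H}
\im\Lambda(z)=H(z)\im z,\qquad H(z)=1-\sum_j\frac{w_j}{|z-a_j|^2},
\end{equation}
the set $\mathcal S$ is empty for $p=0$. Let $p\geq1$.

First, consider the symmetric polynomials
\[
\mathcal A=\frac{\Lambda(z)-\Lambda(z')}{z-z'}\prod_j\ell_j
=\prod_j\ell_j-\sum_jw_j\prod_{k\neq j}\ell_k,\qquad
\mathcal B=\frac{Q(z)-Q(z')}{z-z'},
\]
where $\ell_j=(z-a_j)(z'-a_j)$. In the variables $(z+z',zz')$ they have degrees at
most $r$ and $n-1$. If $\mathcal B=0$ and $z\to\infty$, then $z'\to\infty$ too,
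and $\mathcal A/\prod_j\ell_j\to1$. The common zeros thus form a bounded algebraic
set, which must be finite. By B\'ezout's theorem there are at most $r(n-1)$ of
them, counted as unordered pairs $\{z,z'\}$ with multiplicity.

Each $z_0\in\mathcal S$ gives the common zero $\{z_0,\bar z_0\}$. Near it $(z,z')$
are local coordinates, and both polynomials vanish to order at least $m(z_0)$. Its
multiplicity is therefore at least $m(z_0)$. Consequently
\begin{equation}\label{bez}
\sum_{z\in\mathcal S}m(z)\leq r(n-1)-J,
\end{equation}
where $J$ is the number of common zeros with both $z$ and $z'$ real. This settles
odd $n$.

Second, let $n$ be even. We claim that
\begin{equation}\label{J}
J\geq\max(q-p,\ p-q-1)=r-\min(2p,2q+1).
\end{equation}
Changing the sign of $Q$ if necessary, assume that it has a global minimum on
$\R$, at $s_0$. Choose $s_-<s_0<s_+$ enclosing all the $a_j$ and so far out that
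\[
Q(s_-)=Q(s_+)=\max_{[s_-,s_+]}Q,\qquad \Lambda(s_-)<0<\Lambda(s_+).
\]
Let $\theta$ be a continuous function on $\R$ with $\tan\theta=\Lambda$. The
difference $\theta-\arctan\Lambda$ jumps by $-\pi$ at a pole with $w_j>0$ and by
$+\pi$ at a pole with $w_j<0$. Hence
\begin{equation}\label{wind}
\pi(q-p)<\theta(s_+)-\theta(s_-)<\pi(q-p+1).
\end{equation}

We use the mountain climbing theorem \cite{whittaker,gpy}: if
$g_1,g_2:[0,1]\to[0,1]$ are continuous, strictly monotone on each of finitely many
pieces, and fix $0$ and $1$, then $g_1\circ k_1=g_2\circ k_2$ for some continuous
$k_1,k_2:[0,1]\to[0,1]$ fixing $0$ and $1$. Applied to $Q$ on the two sides of
$s_0$, it gives a continuous path $(s,s')$ from $(s_0,s_0)$ to $(s_-,s_+)$ along
which $s\leq s_0\leq s'$ and $Q(s)=Q(s')$.

Along this path $\theta(s')-\theta(s)$ moves from $0$ to the value in
(\ref{wind}). It therefore takes the value $k\pi$ for $k=1,\dots,q-p$ if $q>p$,
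and for $k=-1,\dots,-(p-q-1)$ if $p>q+1$. At such a point $s<s'$, so
$\mathcal B=0$. Moreover, either $\Lambda(s)=\Lambda(s')$ or $s,s'$ are two
different poles, and in both cases $\mathcal A=0$. Different values of $k$ give
different pairs. This proves (\ref{J}), and (\ref{bez}) yields Theorem
\ref{thm1}(a). \hfill$\square$

\subsection{Backgrounds with maximal bound states}

We now prove Theorem \ref{thm1}(b). Suppose for the moment that $Q=z^n$. Then
$\mathcal S$ is the zero set of $H$ on the rays $\arg z=\pi k/n$,
$k=1,\dots,n-1$. We add the components one at a time and count the sign changes of
$H$ on these rays.

Let $H_0=1$ and $H_j=H_{j-1}-w_j/|z-a_j|^2$. Given $H_{j-1}(0)\neq0$, take
\[
a_j=\varepsilon,\qquad w_j=\mu\,\varepsilon^2H_{j-1}(0),\qquad \mu>0,\quad\mu\neq1.
\]
Then $w_j$ has the sign of $H_{j-1}(0)$, and $H_j(0)=(1-\mu)H_{j-1}(0)$. For fixed
non-zero $z$ and $\zeta$ on the rays, as $\varepsilon\downarrow0$,
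\begin{equation}\label{scale}
H_j(z)\to H_{j-1}(z),\qquad
H_j(\varepsilon\zeta)\to H_{j-1}(0)\Big(1-\frac{\mu}{|\zeta-1|^2}\Big).
\end{equation}
The sign changes already obtained are detected by finitely many fixed points, so
they survive for small $\varepsilon$. Each sign change of the last bracket adds a
new one, closer to the origin than all those points. We use two kinds of step.

\medskip\noindent
{\bf Step A: $\mu=4$.} On every ray the bracket is negative near $0$ and positive
near infinity. We gain $n-1$ sign changes, and the sign at the origin is reversed.

\medskip\noindent
{\bf Step B: $\cos^2(\pi/2n)<\mu<1$.} The bracket is positive near $0$ and near
infinity. There are $\lfloor(n-1)/2\rfloor$ rays of angle $\vartheta<\pi/2$, and
they all have $\vartheta\leq\pi/2-\pi/2n$. On each of them the bracket equals
$1-\mu/\sin^2\vartheta<0$ at $|\zeta|=\cos\vartheta$. We gain $n-1$ sign changes
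for odd $n$ and $n-2$ for even $n$, and the sign at the origin is kept.

\medskip
Perform the steps, from left to right, in the order
\[
\mathrm B^{\,p-q-1}\mathrm A^{2q+1}\quad\text{if }p>q,\qquad\qquad
\mathrm A\,\mathrm B^{\,q-p}\mathrm A^{2p-1}\quad\text{if }1\leq p\leq q.
\]
In both cases exactly $p$ weights are positive, $q$ are negative, and step A is
used $\min(2p,2q+1)$ times. Hence $H$ has at least $N_n(p,q)$ zeros on the rays.

On this background the linear map $f\mapsto P$ preserves degrees and leading
coefficients, so some real $f$ of degree $n$ has $P=z^n$. Proposition \ref{exist}
with $v=0$ gives a bound state with $N(\psi)\geq N_n(p,q)$, and part (a) gives
equality.

It remains to treat a prescribed $f$ of degree $n\leq4$. A common translation of
$\lambda$, $z$ and the $a_j$ removes the term $\lambda^{n-1}$ from $f$. For
$n=2,3$, the polynomial $P$ is then a multiple of $z^n$ plus an affine function,
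and we take $v$ to be the slope of that function.

For $n=4$, up to a factor and affine terms, $f=\lambda^4+b\lambda^2$ and
$P=z^4+(b+4\sum_jw_j)z^2$. Here $b<0$ when $f''$ changes sign. In the construction
$w_1>0$ and the later weights can be arbitrarily small, so we may assume
$\sum_jw_j>0$. The scaling $(a_j,w_j)\to(sa_j,s^2w_j)$ preserves the number of
zeros on the rays, and a suitable $s>0$ gives $b+4\sum_jw_j=0$. \hfill$\square$

\medskip
We add three comments.

First, the extremal states need no fine tuning. Equality in the count of section
\ref{upper} forces the intersections $\{z,\bar z\}$ to be simple. By the implicit
function theorem they persist under small real changes of $f$, $v$, $a_j$ and
$w_j$.

Second, explicit examples are easy to check. For the defocusing equation
(\ref{cmkdv}) with $r=2$, take
\[
(a_1,a_2)=(10,1),\qquad (w_1,w_2)=(76,\tfrac15),\qquad v=3(w_1+w_2).
\]
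Then $Q=z^3+\text{const}$, and on the ray $z=\rho e^{i\pi/3}$
\[
1-H=\frac{76}{\rho^2-10\rho+100}+\frac{1}{5(\rho^2-\rho+1)}.
\]
At $\rho=0,\frac12,2,5,\infty$ this equals $\frac{24}{25}$,
$\frac{304}{381}+\frac4{15}$, $\frac{34}{35}$, $\frac{76}{75}+\frac1{105}$, $0$.
These values lie alternately below and above $1$, so (\ref{tau}) gives a bound
state of four dark-dark solitons.

Third, different wave numbers are essential. If all the $a_j$ coincide, $\Lambda$
has at most one pole and the bound drops to $n-1$. A bound pair of (\ref{cnls})
therefore needs two wave numbers, as in \cite{owy}. This does not conflict with
the two roots of the equal-velocity equation found on a constant background in
\cite{abs}: those roots are reciprocal and give the same soliton width.

\section{Defocusing equations and convex dispersion}\label{convex}

For $n\geq4$ a particular equation may fall far short of (\ref{main}). In the
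defocusing case there is an exact criterion for binding.

\begin{theorem}\label{thm2}
Let $q=0$ and $r\geq1$. Equation (\ref{eq}) has a bound state with
$N(\psi)\geq2$, on some plane wave background, if and only if $f''$ changes sign
on $\R$.
\end{theorem}

In particular, none of the defocusing flows $f=\lambda^{2k}$ binds dark solitons,
whatever the number of components.

\subsection{Existence}

Let $f''$ change sign. Take one non-zero component, with wave number $a$ and
weight $\rho^2$. Then $\Lambda$ is real on the arc $z=a+\rho e^{i\vartheta}$,
$0<\vartheta<\pi$. On this arc $v(z)$ is a polynomial of degree $n-1$ in
$\cos\vartheta$, with end values $P'(a\pm\rho)$. The coefficients of $P-f$ are
$O(\rho^2)$, so
\[
P'(a+\rho)-P'(a-\rho)=2\rho f''(a)+O(\rho^3).
\]
For small $\rho$ this takes both signs as $a$ varies, and so vanishes for some
$a$. For that $a$, the velocity takes some value at two different points of the
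open arc. Proposition \ref{exist} gives a bound state with $N(\psi)\geq2$.

\subsection{Monotonicity of the velocity}

Now assume that $f''$ does not change sign. Reversing time if necessary, let
$f''\geq0$. Discard the zero weights; if none remains, $\mathcal S$ is empty. Let
$\Gamma=\{z\in\C_+:H(z)=0\}$. This curve appears in Biane's study of free
convolution with a semicircle law \cite{biane}. We rederive the elementary
properties that we need.

The function $H$ increases with $\im z$. So $\Gamma$ is the non-real part of the
graph $z(\alpha)=\alpha+iy(\alpha)$ of a continuous, compactly supported,
piecewise smooth function $y\geq0$, where $y(\alpha)=0$ if $H(\alpha)\geq0$. On
$\Gamma$ put
\begin{equation}\label{Tg}
T=\sum_j\frac{w_j}{|z-a_j|^4},\qquad
g=\frac1T\sum_j\frac{w_j(a_j-\alpha)}{|z-a_j|^4}.
\end{equation}
From $H=0$ we obtain
\begin{equation}\label{slope}
\frac{dy}{d\alpha}=\frac gy,\qquad \Lambda'(z)=2yT(y-ig)\neq0,\qquad
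\frac{d}{d\alpha}\Lambda(z(\alpha))=2T(y^2+g^2)>0.
\end{equation}
On the real part of the graph, $\Lambda'=H\geq0$. Thus $\Lambda$ increases along
the whole graph, and $m(z)=1$ on $\mathcal S$. By Proposition \ref{spec}, it
suffices to show that $v(z)$ increases strictly along $\Gamma$.

First, we write the velocity as an average of the group velocity $f'$. For
$z\in\Gamma$, Cauchy's formula on a large circle and an integration by parts give
\[
P(z)-P(\bar z)=\frac1{2\pi i}\oint\log\frac{\zeta-\bar z}{\zeta-z}\;df(\Lambda(\zeta)).
\]
The logarithm is holomorphic off the segment $[\bar z,z]$. This segment and all
the $a_j$ lie between $\Gamma$ and its mirror image, so the contour can be shrunk
onto these two curves. The logarithmic singularities on them are integrable.
Adding the two contributions, we find
\begin{equation}\label{avg}
v(z)=\int f'(\lambda)\,d\nu_z(\lambda),\qquad
d\nu_z=\frac{F(z,\zeta)}{2\pi}\,d\lambda,\qquad
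F(z,\zeta)=\frac1{\im z}\log\Big|\frac{\zeta-\bar z}{\zeta-z}\Big|,
\end{equation}
where $\zeta\in\Gamma$ and $\lambda=\Lambda(\zeta)$. The kernel $F$ is positive.
The same computation with $f=\lambda$ shows that $\nu_z$ has total mass one.

Second, we compare these measures. By Lemma \ref{kernel} of appendix \ref{appB},
$F(z,\zeta)$ does not increase when $z$ moves along the graph away from $\zeta$.
Let $\mathcal N_z(s)=\nu_z((-\infty,s])$, and let $z_1\in\Gamma$ lie to the left
of $z_2\in\Gamma$. We claim that
\begin{equation}\label{order}
\mathcal N_{z_1}(s)\geq\mathcal N_{z_2}(s)\qquad\text{for all }s\in\R.
\end{equation}
Both sides are continuous and are constant on intervals disjoint from
$\Lambda(\Gamma)$. So we may take $s=\Lambda(z_*)$ with $z_*\in\Gamma$.

If $z_*$ equals $z_1$ or lies to its left, integrate
$F(z_1,\zeta)\geq F(z_2,\zeta)$ over the points $\zeta$ to the left of $z_*$. If
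$z_*$ equals $z_2$ or lies to its right, integrate the reverse inequality over the
points to the right of $z_*$, and use that both masses are one. If $z_*$ lies
between $z_1$ and $z_2$, these two cases give
$\mathcal N_{z_1}(s)\geq\mathcal N_{z_*}(s)\geq\mathcal N_{z_2}(s)$. This proves
(\ref{order}).

The two measures differ, because their densities are unbounded at different
points. Since $f''$ is positive except at finitely many points,
\[
v(z_2)-v(z_1)=\int f''(s)\,\big[\mathcal N_{z_1}(s)-\mathcal N_{z_2}(s)\big]\,ds>0.
\]
This completes the proof of Theorem \ref{thm2}. \hfill$\square$

\section{Discussion}\label{disc}

The limit of two found in \cite{owy,abs} is the value $N_2(1,1)$ of (\ref{main}).
For the $r$-CNLS model the exact limit is $\min(2p,2q+1)$, so $r$ dark solitons
can be bound only when $p=q$ or $p=q+1$. For every coupled Hirota equation the
limit is $2r$, provided that one component is defocusing. The two theorems
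together also settle each defocusing equation of order four: the limit is $2r+1$
if $f''$ changes sign, and $1$ otherwise. We have not compared our third-order
examples in detail with those of \cite{jl,yzm}, and claim no priority for
individual solutions of that order.

The number (\ref{count}) counts dark solitons only. A solution obeying (\ref{loc})
may also contain breathers or dark-bright solitons. They do not affect the bound,
but those attached to non-real spectral parameters are not counted. We have worked
with the Hermitian reductions of AKNS$_r$ throughout, and we make no claim about
stability.

One question left open is the maximum for a prescribed equation of order
$n\geq5$, for instance the defocusing flows $f=\lambda^{2k+1}$. By (\ref{avg}),
this amounts to counting how often an explicit average of $f'$ can take the same
value along $\Gamma$.

\appendix

\section{Asymptotics of the linear problem}\label{appA}

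The following statement is of classical Levinson type (cf.\ \cite{cl}, chapter 3).
We give the proof because the uniformity of the constant is essential above.

\begin{lemma}\label{lev}
Let $M$ be a constant matrix and $|R(x)|\leq C_0e^{-\epsilon x}$ for $x\geq0$. Let
$\mathcal Y$ be the set of imaginary parts of the eigenvalues of $M$. Choose
$\delta>0$ such that $3\delta$ is smaller than $\epsilon$ and than all gaps in
$\mathcal Y\cup\{0\}$. Then each non-zero solution of $D\Phi=(M+R)\Phi$ satisfies
(\ref{asy}) for a unique $y\in\mathcal Y$ and $0\neq\xi\in X_y$, with $C$
depending only on $M$, $C_0$, $\epsilon$ and $\delta$. It belongs to
$L^2(0,\infty)$ if and only if $y>0$.
\end{lemma}

\begin{proof}
Let $y$ be the largest element of $\mathcal Y$ for which
$\Phi=O(e^{-(y-\delta)x})$. By Gronwall's inequality the smallest element has this
property, so $y$ exists. Let $\Pi_<,\Pi_=,\Pi_>$ be the spectral projections of
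$M$ for $\im z<y$, $=y$, $>y$, and let $\Pi_\geq=\Pi_=+\Pi_>$. Variation of
constants gives
\begin{equation}\label{int}
\begin{split}
\Phi(x)={}&e^{iM(x-x_0)}\Pi_\geq\Phi(x_0)
+i\int_{x_0}^xe^{iM(x-s)}\Pi_\geq R\Phi\,ds\\
&-i\int_x^\infty e^{iM(x-s)}\Pi_<R\Phi\,ds .
\end{split}
\end{equation}
In the norm $\sup_{x\geq x_0}e^{(y-\delta)x}|\Phi(x)|$, the integral operator has
norm $O(e^{-\epsilon x_0})$. Choose $x_0$, depending only on the stated constants,
so that this norm is at most $1/2$. Together with Gronwall's inequality on
$[0,x_0]$, this gives the bound on $\Phi$ in (\ref{asy}).

It follows that $|R\Phi|\leq Ce^{-(y+2\delta)x}|\Phi(0)|$. Hence
\[
\xi=\Pi_=\Phi(0)+i\int_0^\infty e^{-iMs}\Pi_=R\Phi\,ds
\]
satisfies $|\xi|\leq C|\Phi(0)|$, and the three projections of (\ref{int}) give
$\Phi=e^{iMx}\xi+O(e^{-(y+\delta)x})$.

Suppose that $\xi=0$. Then $\Phi$ solves (\ref{int}) with $\Pi_\geq$ replaced by
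$\Pi_>$ and $\Pi_<$ by $\Pi_<+\Pi_=$. For large $x_0$ that equation is a
contraction for the weight $e^{(y+\delta)x}$. If $y=\max\mathcal Y$, it is
homogeneous and $\Phi=0$. Otherwise it is also a contraction for the weight
$e^{(y'-\delta)x}$, where $y'$ is the next element of $\mathcal Y$. The two fixed
points coincide, which contradicts the choice of $y$. So $\xi\neq0$. Uniqueness
and the $L^2$ criterion follow from the asymptotic formula.
\end{proof}

\section{Monotonicity of the kernel}\label{appB}

We keep the notation of section \ref{convex}, and extend $F$ to real $z$ by its
limit $F(z,\zeta)=2\im\zeta/|z-\zeta|^2$.

\begin{lemma}\label{kernel}
For $\zeta\in\Gamma$, the function $\alpha\mapsto F(z(\alpha),\zeta)$ is
non-increasing for $\alpha>\operatorname{Re}\zeta$ and non-decreasing for
$\alpha<\operatorname{Re}\zeta$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $\alpha>\operatorname{Re}\zeta$. The function
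is continuous there, and it clearly decreases on intervals where $y=0$. At a point
with $y>0$, translate so that $z=iy$ and $\zeta=-d+i\eta$ with $d>0$. Then
\[
F=\frac{\artanh u}{y},\qquad u=\frac{2y\eta}{S}\in(0,1),\qquad S=d^2+y^2+\eta^2.
\]
Using $dy/d\alpha=g/y$ and $dS/d\alpha=2(g+d)$, we find
\[
\frac{dF}{d\alpha}=\frac{2u\,[\,2\kappa g\eta^2-(g+d)S\,]}{y(1-u^2)S^2},\qquad
\kappa=\frac1{u^2}\Big(1-(1-u^2)\frac{\artanh u}{u}\Big).
\]
The inequalities $u\leq\artanh u\leq u/\sqrt{1-u^2}$ give
$(1+\sqrt{1-u^2})^{-1}\leq\kappa\leq1$. We must show that
\begin{equation}\label{goal}
2\kappa g\eta^2\leq(g+d)S.
\end{equation}

Define $b$ by $2db=\eta^2+d^2-y^2$, so that $|\zeta-a|^2-|z-a|^2=2d(a+b)$ for real
$a$. The equality $H(z)=H(\zeta)$ and the definition of $g$ read
\begin{equation}\label{mom}
\sum_j\frac{w_j(a_j+b)}{|z-a_j|^2|\zeta-a_j|^2}=0,\qquad
\sum_j\frac{w_j(a_j-g)}{|z-a_j|^4}=0.
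\end{equation}
They imply
\begin{equation}\label{bg0}
T(b+g)=\sum_j\frac{w_j(a_j+b)}{|z-a_j|^4}
=\sum_j\frac{2d\,w_j(a_j+b)^2}{|z-a_j|^4|\zeta-a_j|^2}\geq0.
\end{equation}
For $-d\leq g\leq0$, (\ref{goal}) is obvious. Two cases remain.

\emph{The case $g>0$.} Since $\kappa\leq1$ and
\[
(g+d)S-2g\eta^2=2d\,[\,d(b+g)+y^2-bg\,],
\]
it suffices to exclude $bg>d(b+g)+y^2$. By (\ref{bg0}), this inequality would give
$b>0$ and $d<bg/(b+g)\leq(b+g)/4$. Subtracting the two equations (\ref{mom})
yields
\[
\sum_j\frac{w_j\,\mathcal Q(a_j)}{|z-a_j|^4|\zeta-a_j|^2}=0,\qquad
\mathcal Q(a)=(b+g-2d)a^2-2d(b-g)a+(b+g)y^2+2dbg.
\]
But the leading coefficient of $\mathcal Q$ would be positive, and one quarter of
its discriminant would be at most
\[
d^2(b-g)^2-2dbg(b+g-2d)=d(b+g)\,[\,d(b+g)-2bg\,]<0.
\]
So $\mathcal Q>0$ on $\R$, which is impossible because all $w_j>0$.

\emph{The case $g<-d$.} Put $X=-g$ and $X'=X-d>0$. By the lower bound on $\kappa$,
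it suffices to show that
\[
\tfrac12\Big(S+\sqrt{S^2-4y^2\eta^2}\Big)\leq s_*,\qquad s_*=\frac{\eta^2X}{X'}.
\]
The left side is the larger root of $s^2-Ss+y^2\eta^2$. By (\ref{bg0}), $b\geq X$,
so $\eta^2\geq y^2+d(X+X')$. Hence $s_*$ exceeds $y\eta$, the geometric mean of
the two roots. Moreover,
\[
s_*-S+\frac{y^2\eta^2}{s_*}=d\Big(\frac{\eta^2}{X'}-\frac{y^2}{X}-d\Big)
\geq d\Big(\frac{d(X+X')}{X'}-d\Big)>0.
\]
So $s_*$ exceeds the larger root, and (\ref{goal}) follows.
\end{proof}

\end{document}
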